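\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{xspace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\len}{\mathrm{len}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\ST}{\textsc{Steiner Tree}\xspace}
\newcommand{\SF}{\textsc{Steiner Forest}\xspace}
\newcommand{\collapse}{\mathrm{NP}\subseteq\mathrm{coNP}/\mathrm{poly}}

\title{Polynomial Kernels for Steiner Problems on Minor-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a polynomial-time algorithm that, given an unweighted $K_h$-minor-free graph, a vertex set $X$ and an integer $k$, finds a subgraph of size $|X|\cdot k^{\Oh_h(1)}$ that contains an optimal Steiner tree for \emph{every} subset of $X$ that can be connected with at most $k$ edges. Pilipczuk, Pilipczuk, Sankowski and van Leeuwen proved such a sparsification theorem for planar and bounded-genus graphs, and asked about graphs with an excluded minor. Our proof uses neither embeddings nor the graph minor structure theorem.

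We deduce that, on graphs excluding any fixed minor:
\begin{itemize}
\item \ST and \SF have polynomial kernels parameterized by the size of the solution;
\item \ST has a polynomial kernel parameterized by the number $p$ of non-terminals in the solution, and can be solved deterministically in $2^{\Oh(\sqrt{p\log p})}+n^{\Oh(1)}$ time.
\end{itemize}
Unless $\collapse$, a class closed under topological minors admits a polynomial kernel for \ST only if it excludes a minor, so the result is best possible among such classes.

For edge-weighted minor-free graphs, we construct a minor of size polynomial in $|X|$ and $1/\eps$ that preserves the Steiner tree length of every subset of $X$ within a factor $1+\eps$.
\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{kernel} for a parameterized problem is a polynomial-time algorithm that replaces an instance by an equivalent one whose size is bounded by a function of the parameter. The kernel is \emph{polynomial} if this function is. On graphs that exclude a fixed minor, the theory of bidimensionality provides polynomial kernels for a long list of problems~\cite{FLST}. It needs the solution to be spread over the whole graph, and so it does not apply to problems that concern only a set of terminals. The standard example is \ST~\cite{DH}, which is unlikely to have a polynomial kernel on general graphs~\cite{DLS}.

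Pilipczuk, Pilipczuk, Sankowski and van Leeuwen~\cite{PPSL} overcame this obstacle for planar graphs. They showed that a plane graph whose outer face is a cycle of length $k$ has a subgraph with $\Oh(k^{142})$ edges that contains an optimal Steiner tree for every set of vertices on that cycle. This gives polynomial kernels for \ST and \SF on planar and bounded-genus graphs. Their proof studies curves in the plane, and they asked whether the results lift to graphs with an excluded minor. To our knowledge, no polynomial kernel was known even for graphs that become planar after the deletion of one vertex.

In this paper we answer their question affirmatively for every excluded minor.

\subsection{Reading guide}
Section~\ref{ss:results} states the results and Section~\ref{ss:discussion} describes their limits. Section~\ref{sec:overview} explains the main argument informally. The Main Theorem is proved in Sections~\ref{sec:prelim}--\ref{sec:finish}, and the other results in Sections~\ref{sec:weights}--\ref{sec:lb}.

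\subsection{Results}\label{ss:results}

Throughout, $h\geq 4$ is a fixed integer and $n$ is the number of vertices. The notation $\Oh_h(\cdot)$ hides factors that depend on $h$, and the degree of a polynomial running time may depend on $h$. Exponents are stated in terms of a number $\kappa$. With $\kappa=h^4$, all our algorithms are deterministic. The same statements hold with $\kappa=h\log h$ for algorithms that are always correct and meet their time bounds in expectation.

\medskip
\noindent\textbf{The Main Theorem.}
A tree \emph{connects} a set $S$ if it contains every vertex of $S$. An \emph{optimal Steiner tree} for $S$ is such a tree with the fewest edges.

\begin{theorem}[Main Theorem]\label{thm:main}
Given an unweighted $K_h$-minor-free graph $G$, a set $X\subseteq V(G)$ and an integer $k\geq1$, one can find in polynomial time a subgraph $H$ of $G$ such that
\begin{enumerate}[(i)]
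\item $X\subseteq V(H)$,
\item $H$ has $\Oh_h(|X|\cdot k^{\Oh(\kappa)})$ vertices and edges, and
\item for every nonempty $S\subseteq X$ that is connected by a tree with at most $k$ edges, $H$ contains an optimal Steiner tree of $G$ for $S$.
\end{enumerate}
\end{theorem}

The setting of~\cite{PPSL} is the case in which $G$ is planar and $X$ is the vertex set of a face of length $k$. In Theorem~\ref{thm:main} the position of $X$ is arbitrary.

\medskip
\noindent\textbf{Applications of Theorem~\ref{thm:main}.}
The first consequence answers the question of~\cite{PPSL}.

\begin{theorem}\label{thm:kernel}
On $K_h$-minor-free graphs, \ST and \SF have kernels of size $\Oh_h(k^{\Oh(\kappa)})$, where $k$ is the allowed number of edges.
\end{theorem}

The number of non-terminals in a tree can be much smaller than its number of edges. Such\'y~\cite{Suchy} extended the planar kernel to this parameter. We do the same for every excluded minor.

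\begin{theorem}\label{thm:nonterminals}
On $K_h$-minor-free graphs, \ST has a kernel of size $\Oh_h(p^{\Oh(h\kappa)})$, where $p$ is the allowed number of non-terminals.
\end{theorem}

With one further idea, this kernel leads to a subexponential algorithm.

\begin{theorem}\label{thm:subexp}
Given a $K_h$-minor-free graph $G$, a set $S\subseteq V(G)$ and an integer $p$, one can decide deterministically in $2^{\Oh_h(\sqrt{p\log p})}+n^{\Oh_h(1)}$ time whether $S$ is connected by a tree with at most $p$ vertices outside $S$.
\end{theorem}

Marx, Pilipczuk and Pilipczuk~\cite{MPP26} recently gave randomized algorithms with running time $2^{\widetilde{\Oh}(\sqrt{k})}n^{\Oh(1)}$ on minor-free graphs, where $k$ is the size of the tree, and $2^{\widetilde{\Oh}(\sqrt{p})}n^{\Oh(1)}$ on $K_{3,h}$-minor-free graphs. They asked whether their results for $K_{3,h}$-minor-free graphs extend to all excluded minors. Theorem~\ref{thm:subexp} settles this for unweighted \ST.

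The excluded minor cannot be replaced by other common forms of sparsity. A graph is \emph{$1$-planar} if it can be drawn with at most one crossing on each edge.

\begin{theorem}\label{thm:lb}
Unless $\collapse$, \ST parameterized by the number of edges has no polynomial kernel on $1$-planar graphs of maximum degree three.
\end{theorem}

\begin{corollary}\label{cor:dichotomy}
Let $\mathcal{G}$ be a class of graphs closed under topological minors. Unless $\collapse$, \ST parameterized by the number of edges has a polynomial kernel on $\mathcal{G}$ if and only if $\mathcal{G}$ excludes some graph as a minor.
\end{corollary}

\medskip
\noindent\textbf{Edge-Weighted Minor-Free Graphs.}
For a graph $G$ with positive edge lengths, let $\opt_G(S)$ be the minimum length of a tree that connects $S$.

\begin{theorem}\label{thm:weighted}
Given a connected edge-weighted $K_h$-minor-free graph $G$, a set $X\subseteq V(G)$ and $\eps\in(0,1)$, one can find, in time polynomial in the input size and $1/\eps$, a subgraph $H$ of $G$ such that
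\begin{enumerate}[(i)]
\item $X\subseteq V(H)$,
\item all but $\Oh_h((|X|/\eps)^{\Oh(h\kappa)})$ vertices of $H$ have degree two, and
\item $\opt_H(S)\leq(1+\eps)\,\opt_G(S)$ for every nonempty $S\subseteq X$.
\end{enumerate}
\end{theorem}

Suppressing the vertices of degree two outside $X$ turns $H$ into a minor whose size is polynomial in $|X|$ and $1/\eps$ together.

\subsection{Discussion}\label{ss:discussion}
We do not improve the planar bounds of~\cite{PPSL}. Those kernels are computed in time linear in $n$, and their size is polynomial in the genus; our argument gives neither property.

The degree of our polynomials grows with $h$, and we do not know whether there is a kernel of size $f(h)\cdot k^{\Oh(1)}$. We also do not handle directed graphs or general vertex weights. Finally, Theorem~\ref{thm:weighted} is incomparable with the weighted theorem of~\cite{PPSL}, which bounds the total length of the subgraph and allows an additive error.

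\subsection{Related work}
Jansen, Pilipczuk and van Leeuwen~\cite{JPL} used the planar sparsifier to obtain kernels for vertex cut problems. Tazari~\cite{Tazari} observed that a kernel combined with Baker's technique gives a subexponential algorithm for \ST parameterized by the size of the tree. Fomin et al.~\cite{FLMPPS} obtained a randomized subexponential algorithm on apex-minor-free graphs without a kernel. If the parameter is the number of terminals, the Exponential Time Hypothesis rules out a subexponential algorithm even on planar graphs~\cite{MPP18}.

In every graph, a Steiner tree can be approximated within $1+\eps$ by a union of trees on $2^{\Oh(1/\eps)}$ terminals each~\cite{BD}. This yields approximate kernels whose exponent depends on $\eps$~\cite{LPRS}. For terminal distances alone, small minors were constructed in~\cite{KNZ,CGH}, and light subgraphs of minor-free graphs in~\cite{Le,CFKL}.

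Our proof combines the classical bottleneck property of Steiner trees (see~\cite{DV}) with a variant of color coding~\cite{AYZ} that runs on sparse covers~\cite{KPR,CF} at all scales at once. The other borrowed ideas are credited where they are used.

\section{Overview of the proof}\label{sec:overview}

Suppose that $G$ is unweighted and $|X|\leq k$. We look for a set $Y\supseteq X$ of polynomial size that cuts every optimal Steiner tree with at most $k$ edges into pieces with at most $h-2$ leaves. It then suffices to keep one optimal tree for each set of at most $h-2$ vertices of $Y$.

So $Y$ must meet every subtree $B$ of an optimal tree $T$ that has at least $h-1$ outgoing edges in $T$. Extend $h-1$ of these edges to paths of $T$ that end in $X$, and call these paths the legs of $B$. Suppose that $G$ is colored so that $B$ has color $0$ and the $j$-th leg has color $j$. Then $B$ is adjacent to $h-1$ different monochromatic components that meet $X$. There are at most $|X|$ such components. Since $G$ has no $K_h$ minor, only $\Oh_h(|X|)$ disjoint connected sets can each be adjacent to $h-1$ of them. Hence a maximal packing of small sets of this kind meets every $B$ that the coloring treats correctly.

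It remains to find polynomially many colorings that together treat every $B$ correctly. Coloring the vertices independently succeeds with probability exponentially small in $k$. Two observations reduce the number of choices that matter to $\Oh_h(\log k)$.

First, we may steer each leg into the branch with the fewest leaves. It then consists of $\Oh(\log k)$ unbranched paths of $T$. Second, once a leg has traversed an unbranched path of length $r$, it stays at distance at least $r$ from $B$ and from the other legs. Otherwise we could exchange that path for a shorter connection.

We therefore color clusters instead of vertices. For each power of two $r$ we take a sparse cover by clusters of diameter at most $r$. Each cluster receives a color or stays blank, and a vertex takes the color of the largest colored cluster that contains it. At scale $r$ we only care about those parts of a leg that are within distance $\Oh(r)$ of another color. By the second observation, they precede the first unbranched path that is much longer than $r$. An unbranched path of length $\ell\leq r$ contributes $\Oh_h(\ell/r)$ clusters at scale $r$, and so $\Oh_h(1)$ clusters over all scales. By the first observation, $\Oh_h(\log k)$ clusters matter in total. We can afford to try all decisions for them.

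\section{Preliminaries}\label{sec:prelim}

Graphs are finite, simple and undirected, and logarithms are binary. Edges have positive rational lengths, all equal to $1$ in an unweighted graph. We write $\len(F)$ for the total length of a subgraph $F$. Unless stated otherwise, distances, balls and diameters are measured in $G$. For a tree $T$, the path of $T$ between $x$ and $y$ is $T[x,y]$. A vertex of $T$ is \emph{branching} if it has degree at least three in $T$. Two disjoint vertex sets are \emph{adjacent} if an edge joins them. A set $D$ \emph{dominates} $S$ if every vertex of $S$ has a neighbor in $D$. By a greedy choice, the vertices of a path of length $\ell$ can be covered by at most $1+\ell/r$ balls of radius $r$.

\subsection{Problem definitions}
In \ST we are given an unweighted graph $G$, a set $S$ of terminals and an integer $k$, and we ask for a tree with at most $k$ edges that connects $S$. In the version parameterized by non-terminals we are given $p$ instead of $k$, and the tree may have at most $p$ vertices outside $S$. In \SF we are given pairs of terminals, and we ask for a forest with at most $k$ edges that contains a path between each pair.

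The algorithm of Dreyfus and Wagner~\cite{DW} finds a minimum-weight tree connecting $S$ in $3^{|S|}n^{\Oh(1)}$ time. It works for weights on edges or on vertices.

\subsection{Tools}
Fix an integer $d=d(h)$ such that every $K_h$-minor-free graph is $d$-degenerate~\cite{Mader}. Such a graph on $N$ vertices has at most $dN$ edges and at most $2^dN$ nonempty cliques. It also has no $K_{h,h}$ subgraph. The next lemma is a standard counting argument; compare~\cite{Gajarsky}.

\begin{lemma}\label{lem:count}
Let $\mathcal{A}$ and $\mathcal{B}$ be families of vertex sets in a $K_h$-minor-free graph, where all the sets are connected and pairwise disjoint. The \emph{trace} of $B\in\mathcal{B}$ is the set of members of $\mathcal{A}$ adjacent to $B$. Then
\begin{enumerate}[(i)]
\item at most $d|\mathcal{A}|$ members of $\mathcal{B}$ have a trace of size at least $h-1$, and
\item there are at most $(d+2^d)|\mathcal{A}|$ different nonempty traces.
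\end{enumerate}
\end{lemma}
\begin{proof}
Start with the edgeless graph $J$ on $\mathcal{A}$ and go through $\mathcal{B}$. If the trace of $B$ contains two members that are nonadjacent in $J$, join one such pair and call $B$ used. The graph $J$ is a minor formed from $\mathcal{A}$ and the used sets, so at most $d|\mathcal{A}|$ sets are used. The trace of an unused set $B$ is a clique of $J$, which proves (ii). This clique forms a clique minor together with $B$, so its size is at most $h-2$. This proves (i).
\end{proof}

A \emph{$(\beta,\sigma)$-cover at scale $\Delta$} is a family of vertex sets of diameter at most $\Delta$, called \emph{clusters}, such that each ball of radius $\Delta/\beta$ lies inside some cluster and each vertex lies in at most $\sigma$ clusters.

\begin{theorem}\label{thm:cover}
Given an edge-weighted $K_h$-minor-free graph and $\Delta>0$, one can compute a $(\beta,\sigma)$-cover at scale $\Delta$
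\begin{enumerate}[(a)]
\item with $\beta=\Oh(h^2)$ and $\sigma=2^{\Oh(h)}$, in deterministic polynomial time \textup{(\cite{KPR,FT,KLMN}; see also~\cite{Filtser})};
\item with $\beta=9$ and $\sigma=\Oh(h^4)$, in expected polynomial time \textup{(\cite[Theorem 5]{CF})}.
\end{enumerate}
\end{theorem}

We fix one of these two options, with integers $\beta$ and $\sigma$. In both cases $h\beta\log(\sigma h)=\Oh(\kappa)$ for the corresponding value of $\kappa$.

Put $\gamma=2\beta$. Given a cover at scale $\Delta$, replace each cluster $C$ by the set of vertices whose ball of radius $\Delta/\gamma$ lies inside $C$. The ball of radius $\Delta/\gamma$ around a vertex $v$ can meet the new cluster only if $v\in C$. It lies inside the new cluster if the ball of radius $\Delta/\beta$ around $v$ lies inside $C$. This proves the following.

\begin{corollary}\label{cor:cover}
For every $\Delta>0$ one can compute at most $\sigma n$ clusters of diameter at most $\Delta$ such that each ball of radius $\Delta/\gamma$ lies inside some cluster and meets at most $\sigma$ clusters.
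\end{corollary}

We derandomize with lopsided universal families.

\begin{theorem}[\cite{FLPS}]\label{thm:universal}
Given a set $\Omega$ and integers $a,b\geq1$, one can compute a family of $\binom{a+b}{a}2^{o(a+b)}\log(|\Omega|+a+b)$ subsets of $\Omega$ with the following property, in time polynomial in this bound and $|\Omega|$. For all disjoint $\Phi^+,\Phi^-\subseteq\Omega$ with $|\Phi^+|\leq a$ and $|\Phi^-|\leq b$, some member of the family contains $\Phi^+$ and is disjoint from $\Phi^-$.
\end{theorem}

The usual statement has sets of size exactly $a$ and $b$. The form above follows by adding $a+b$ dummy elements to $\Omega$.

\section{Taut trees and spiders}\label{sec:spiders}

In Sections~\ref{sec:spiders}--\ref{sec:cutting}, $G$ is an edge-weighted $K_h$-minor-free graph and $X$ is a set of at least two vertices. We put
\[ t=h-1 \qquad\text{and}\qquad b=\lfloor\log|X|\rfloor+1. \]

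\subsection{Taut trees}
The next definition isolates the property of optimal trees that we need.

\begin{definition}
Let $T$ be a tree in $G$ that has at least one edge and whose leaves lie in $X$. A path of $T$ is \emph{bare} if none of its internal vertices is branching or belongs to $X$. The tree $T$ is \emph{taut} if, for all $x,y\in V(T)$, every bare subpath of $T[x,y]$ has length at most $2\,\dist(x,y)$.
\end{definition}

The factor two lets us treat vertices that cost nothing, as Theorem~\ref{thm:nonterminals} requires. Let $Z$ be an independent set in an unweighted graph. A tree connecting $S$ is \emph{$Z$-optimal} if it minimizes first the number of vertices outside $Z$, and then the total number of vertices. Equivalently, it minimizes the total weight $w(T)$ of its vertices, where $w(v)=1$ for $v\in Z$ and $w(v)=n+1$ otherwise. All $Z$-optimal trees for $S$ have the same number of edges. For $Z=\emptyset$ they are the optimal Steiner trees.

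\begin{lemma}\label{lem:taut}
Let $S\subseteq X$ and $|S|\geq2$. Every minimum-length tree connecting $S$ is taut. If $G$ is unweighted and $Z$ is independent, then every $Z$-optimal tree connecting $S$ is taut.
\end{lemma}
\begin{proof}
In both cases the leaves of the tree $T$ lie in $S$. Let $Q$ be a bare subpath of $T[x,y]$ with at least one edge, and let $P$ be a shortest $x$--$y$ path in $G$. Deleting the edges and internal vertices of $Q$ from $T$ leaves two trees. One contains $x$, the other contains $y$, and together they contain $S$. Adding $P$ connects them again. In the first case this gives $\len(Q)\leq\len(P)$.

In the second case, the internal vertices of $Q$ weigh at most as much as those of $P$. Since $Z$ is independent, at least $(\len(Q)-2)/2$ internal vertices of $Q$ have weight $n+1$. The path $P$ has $\len(P)-1$ internal vertices, each of weight at most $n+1$. Hence $\len(Q)\leq2\,\len(P)$.
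\end{proof}

An \emph{exit} of a subtree $B$ of $T$ is an edge of $T$ with exactly one endpoint in $B$. The number of exits is
\begin{equation}\label{eq:exits}
2+\sum_{v\in V(B)}(\deg_T(v)-2).
\end{equation}
We call $B$ \emph{crowded} if it has at least $t$ exits.

\subsection{From a crowded subtree to a spider}\label{ss:spider}

Let $T$ be taut, and let $B$ be an inclusion-wise minimal crowded subtree with $\dist(B,X)>2b$. In particular, all vertices of $B$ have degree at least two in $T$.

\begin{lemma}\label{lem:body}
The tree $B$ is a single vertex or a union of at most $t$ bare paths.
\end{lemma}
\begin{proof}
Suppose that $B$ has an edge. Deleting any leaf of $B$ leaves at most $t-1$ exits. By~\eqref{eq:exits}, that leaf is branching in $T$, and at most $t-3$ other vertices of $B$ are. So the branching vertices split $B$ into at most $t-3$ bare paths.
\end{proof}

Choose $t$ exits of $B$. For $j=1,\ldots,t$ we define a path $\Lambda_j$ of $T$, the $j$-th \emph{leg}. It starts at the endpoint $a_j\in V(B)$ of the $j$-th exit, traverses that exit, and continues away from $B$. At each further branching vertex it takes an edge behind which $T$ has the fewest leaves. It stops at the first vertex of $X$.

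The number of leaves behind the current edge lies between $1$ and $|X|$, and it is at least halved at each branching vertex. Hence $\Lambda_j$ is a concatenation of at most $b$ bare paths. Its length exceeds $2b$, so one of them is longer than $2$.

Let $u_j$ be the first vertex of $\Lambda_j$ such that $\Lambda_j[a_j,u_j]$ contains a bare path longer than $2$. The \emph{stem} of $\Lambda_j$ is its subpath from $a_j$ to the predecessor of $u_j$. It has length at most $2b$. Let $P_j$ be the set of vertices of $\Lambda_j$ from $u_j$ onwards, and let $P_0$ be the set of vertices of $B$ and of the stems. The disjoint sets $(P_0,\ldots,P_t)$ form the \emph{spider} of $B$.

Every path of $T$ from $P_j$ to $B$ or to another leg contains $\Lambda_j[a_j,u_j]$. Since $T$ is taut,
\begin{equation}\label{eq:apart}
\dist(P_j,B)>1\qquad\text{and}\qquad\dist(P_j,\Lambda_{j'})>1\qquad\text{for distinct } j,j'\in\{1,\ldots,t\}.
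\end{equation}

\subsection{Spiders are small patterns}

We now measure, over all scales, how much of a spider lies close to a different part of it.

\begin{definition}\label{def:pattern}
Let $P_0,\ldots,P_t$ be disjoint nonempty vertex sets with union $R$. For $x\in P_j$ put $g(x)=\dist(x,R\setminus P_j)$, and for $i\geq0$ put $N_i=\{x\in R: g(x)\leq 2^{i+1}\}$. The sets form an \emph{$(m,s)$-pattern} if
\begin{enumerate}[(i)]
\item $P_1,\ldots,P_t$ are pairwise at distance more than $1$,
\item $N_m=R$, and
\item for $i=0,\ldots,m$, the set $N_i$ can be covered by $s_i$ balls of radius $2^i/\gamma$, where $s_0+\dots+s_m\leq s$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:pattern}
If $\len(T)\leq2^m$, then the spider of $B$ is an $(m,s)$-pattern for $s=48\gamma t(m+1+b)$.
\end{lemma}
\begin{proof}
Condition (i) follows from~\eqref{eq:apart}, and (ii) follows from $g(x)\leq\len(T)$.

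For (iii), consider the bare paths of Lemma~\ref{lem:body}, the stems, and the paths of $T$ on $P_1,\ldots,P_t$. These at most $3t$ paths cover $R$. Each of them lies inside one of $P_0,\ldots,P_t$ and is a concatenation of at most $b$ bare paths. Its internal vertices have degree two in the subtree of $T$ induced by $R$.

For such a path $Q$ and an end $e$ of $Q$, let $Q^e_i$ be the longest subpath of $Q$ that starts at $e$ and contains no bare path longer than $2^{i+2}$. We claim that the paths $Q^e_i$ cover $N_i$. Let $x\in N_i$ lie on $Q$. There is a vertex $y$ in a different part of the spider with $\dist(x,y)\leq2^{i+1}$. The path $T[x,y]$ stays in $R$, and $y$ is not on $Q$, so $T[x,y]$ leaves $Q$ through an end $e$. Since $T$ is taut, $Q[e,x]$ contains no bare path longer than $2^{i+2}$. Thus $x$ lies on $Q^e_i$.

Fix $Q$ and $e$, and let $\ell_1,\ell_2,\ldots$ be the lengths of the at most $b$ bare paths that make up $Q$. The path $Q^e_i$ consists of some of these and a part of one more, so
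\[ \len(Q^e_i)\leq 2^{i+2}+\sum_{a:\ \ell_a\leq2^{i+2}}\ell_a. \]
It is covered by at most $1+\gamma\,\len(Q^e_i)/2^i$ balls of radius $2^i/\gamma$. Over all $i$, the number of balls is at most
\[ (m+1)(1+4\gamma)+\gamma\sum_a\ \sum_{i:\ 2^{i+2}\geq\ell_a}\frac{\ell_a}{2^i}\ \leq\ (m+1)(1+4\gamma)+8\gamma b\ \leq\ 8\gamma(m+1+b). \]
There are at most $6t$ choices of $Q$ and $e$.
\end{proof}

\section{Coloring patterns}\label{sec:coloring}

The number of colorings needed to separate the parts of a pattern is exponential only in $s$, however many vertices the pattern has.

\begin{theorem}[Coloring Theorem]\label{thm:coloring}
Given $G$ and integers $s>m\geq0$, one can compute a family of $\Oh_h((\sigma h)^{\Oh(s)}\log n)$ colorings $V(G)\to\{0,\ldots,t\}$ with the following property, in time polynomial in this bound and the size of $G$. For every $(m,s)$-pattern $(P_0,\ldots,P_t)$, some coloring $\chi$ in the family satisfies
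\begin{enumerate}[(a)]
\item $\chi(x)=j$ for all $j\geq1$ and $x\in P_j$, and
\item $\chi(x)=0$ or $\dist(x,P_{\chi(x)})\leq1$, for all $x\in P_0$.
\end{enumerate}
\end{theorem}
\begin{proof}
For $i=0,\ldots,m$, let $\mathcal{C}_i$ be the family of clusters given by Corollary~\ref{cor:cover} for $\Delta=2^i$. Let $\Omega$ be the set of triples $(i,C,j)$ with $C\in\mathcal{C}_i$ and $0\leq j\leq t$. A set $\Phi\subseteq\Omega$ defines a coloring $\chi_\Phi$ as follows. For a vertex $v$, among the triples $(i,C,j)\in\Phi$ with $v\in C$, take one for which $(i,j)$ is lexicographically largest, and put $\chi_\Phi(v)=j$. If there is no such triple, put $\chi_\Phi(v)=0$.

Apply Theorem~\ref{thm:universal} to $\Omega$ with the size bounds $2s$ and $\sigma hs$, and return $\chi_\Phi$ for each member $\Phi$ of the resulting family. The binomial coefficient is $(\sigma h)^{\Oh(s)}$, the factor $2^{o(2s+\sigma hs)}$ is $\Oh_h(2^s)$, and $|\Omega|\leq\sigma hns$. So the number of colorings is as claimed.

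Fix a pattern and the balls from Definition~\ref{def:pattern}(iii). To each ball used for $N_i$, assign a cluster of $\mathcal{C}_i$ that contains it. The \emph{level} of $x\in R$ is the least $i\geq0$ with $x\in N_i$. If $x$ has level $i\geq1$, then $g(x)>2^i$.

We define $\Phi^+$ by letting each vertex of $R$ contribute one triple. If $x\in P_j$ has level $i$, choose a ball used for $N_i$ that contains $x$, and let $x$ contribute $(i,C,j)$, where $C$ is the cluster assigned to that ball. A ball with $i\geq1$ gives at most one triple, since $C$ has diameter at most $2^i<g(x)$. A ball with $i=0$ gives at most two, by Definition~\ref{def:pattern}(i). Hence $|\Phi^+|\leq2s$.

Let $\Phi^-$ consist of the triples $(i,C,j)\notin\Phi^+$ for which $C$ meets $N_i$. Each ball meets at most $\sigma$ clusters of its scale, and there are $h$ colors, so $|\Phi^-|\leq\sigma hs$. Thus some $\Phi$ in the family contains $\Phi^+$ and avoids $\Phi^-$.

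Let $x\in P_j$ have level $i$, and let $(i',C,j')\in\Phi$ be the triple that determines $\chi_\Phi(x)=j'$. Since $x$ contributed a triple, $(i',j')\geq(i,j)$ lexicographically. In particular $x\in N_{i'}\cap C$. As $(i',C,j')$ is not in $\Phi^-$, it is in $\Phi^+$. So it was contributed by a vertex $x'\in P_{j'}\cap C$ of level $i'$.

Suppose that $j'\neq j$. Then $g(x')\leq\dist(x',x)\leq2^{i'}$, which forces $i'=0$. It follows that $i=0$, $j'>j$ and $\dist(x,P_{j'})\leq1$. By Definition~\ref{def:pattern}(i), we have $j=0$. This proves both (a) and (b).
\end{proof}

\section{Cutting crowded subtrees}\label{sec:cutting}

We can now prove the structural result behind both sparsifiers.

\begin{theorem}[Cutting Theorem]\label{thm:cutting}
Let $L\geq\rho>0$ and $K=|X|L/\rho$. In time polynomial in the input size and $K$, one can compute a set $Y\supseteq X$ of $\Oh_h(K^{\Oh(\kappa)}\log n)$ vertices such that every crowded subtree of every taut tree of length at most $L$ is at distance at most $\rho$ from $Y$.
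\end{theorem}
\begin{proof}
Rescale the edge lengths, $L$ and $\rho$ so that $\rho=2b+1$. Since $2b+1\leq3|X|$, we now have $L\leq3K$. Put $m=\lceil\log L\rceil$ and $s=48\gamma t(m+1+b)=\Oh(h\beta\log K)$. Theorem~\ref{thm:coloring} gives $\Oh_h(K^{\Oh(\kappa)}\log n)$ colorings. We start with $Y=X$ and treat each coloring $\chi$ separately.

A \emph{hub} is the vertex set of a connected component of $G[\chi^{-1}(j)]$, for some $j\geq1$, that meets $X$. The hubs are disjoint, and there are at most $|X|$ of them. Let $G'$ be $G$ with all hubs deleted. A \emph{claw} is a union of $t$ paths of $G'$ that have a common first vertex, have length at most $L$ each, and end at neighbors of $t$ different hubs. The paths may overlap and may consist of one vertex. A claw can be found, if one exists, by a shortest-path computation from each vertex of $G'$.

As long as there is a claw, delete its vertices from $G'$, and add to $Y$ at most $t(L+1)$ vertices so that every vertex of the claw is within distance $1$ of $Y$. The deleted claws are connected, disjoint from each other and from the hubs, and adjacent to at least $h-1$ hubs each. By Lemma~\ref{lem:count}(i), there are at most $d|X|$ of them. So each coloring adds at most $d|X|t(L+1)$ vertices, and $Y$ has the claimed size.

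Let $B$ be a crowded subtree of a taut tree $T$ of length at most $L$. We may assume that $B$ is minimal. As $X\subseteq Y$, we may also assume that $\dist(B,X)>2b$. By Lemma~\ref{lem:pattern}, the spider of $B$ is an $(m,s)$-pattern. Let $\chi$ be the coloring that Theorem~\ref{thm:coloring} provides for it. By~\eqref{eq:apart}, all vertices of $B$ have color $0$, and all vertices of $\Lambda_j$ have color $0$ or $j$.

The set $P_j$ is connected, has color $j$ and meets $X$, so it lies in a hub. Therefore the first vertex of $\Lambda_j$ that lies in a hub has color $j$, and the vertices before it belong to the stem. Add these earlier vertices to $B$, for every $j$. The result is a subtree $B'$ of $T$ that avoids all hubs and is adjacent to $t$ hubs of different colors. As $\len(B')\leq L$, it contains a claw of the initial graph $G'$.

No claw is left at the end, so some vertex of $B'$ lies on a deleted claw. This vertex is within distance $1$ of $Y$ and within distance $2b$ of $B$. Hence $\dist(B,Y)\leq\rho$.
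\end{proof}

The threshold of $h-1$ exits cannot be lowered. The graph $K_{h-2,N}$ has no $K_h$ minor, and each of its $N$ stars with $h-2$ leaves is an optimal Steiner tree for those leaves.

\section{A polynomial sparsifier: concluding the proof of Theorem~\ref{thm:main}}\label{sec:finish}

In this section $G$ is unweighted and $K_h$-minor-free, $Z$ is a given independent set, and optimal means $Z$-optimal. A subgraph $H$ is an \emph{$(X,k)$-sparsifier} if it contains an optimal tree for every nonempty $S\subseteq X$ whose optimal trees have at most $k$ edges. In particular $X\subseteq V(H)$. Since $|E(H)|\leq d|V(H)|$, Theorem~\ref{thm:main} is the case $Z=\emptyset$ of the following.

\begin{theorem}\label{thm:general}
An $(X,k)$-sparsifier with $\Oh_h(|X|\cdot k^{\Oh(\kappa)})$ vertices can be computed in polynomial time.
\end{theorem}

We may assume that $k\leq n$.

\subsection{Pieces}
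Let $T$ be a tree with at least one edge, and let $W$ be a vertex set that contains its leaves. A \emph{$W$-piece} of $T$ is either an edge of $T$ with both endpoints in $W$, or a component of $T-W$ together with its exits. The \emph{anchors} of a piece are its vertices in $W$. Every piece is a tree whose leaves are its anchors, and the pieces partition $E(T)$.

\begin{lemma}\label{lem:replace}
Let $T$ be an optimal tree for $S$, where $|S|\geq2$, and let $W\supseteq S$. Then every $W$-piece is an optimal tree for its anchors. If a subgraph $H$ contains an optimal tree for the anchors of each $W$-piece, then it contains an optimal tree for $S$.
\end{lemma}
\begin{proof}
For each piece $P$, let $P'$ be any tree that connects its set of anchors $A_P$. The union of the trees $P'$ is connected and contains $S$. Its weight is at most
\[ w(V(T)\cap W)+\sum_P\bigl(w(P')-w(A_P)\bigr)=w(T)+\sum_P\bigl(w(P')-w(P)\bigr). \]
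Both claims follow by taking every $P'$ optimal.
\end{proof}

The next lemma restricts the sets of anchors that can occur. It is a variant of the closure lemma of Drange et al.~\cite{Drange}.

\begin{lemma}\label{lem:local}
Given a nonempty $W\subseteq V(G)$, one can compute in polynomial time a set $W'\supseteq W$ and a family $\mathcal{A}$ of $\Oh_h(|W|)$ vertex sets, each of size $\Oh_h(k)$, with the following property. If a tree has at most $k$ edges and its leaves lie in $W$, then the anchors of each of its $W'$-pieces lie in a single member of $\mathcal{A}$.
\end{lemma}
\begin{proof}
We maintain a family of disjoint connected sets, called blocks, which are initially the singletons of $W$. Let $G'$ be $G$ with all blocks deleted, and let $D_r(v)$ be the ball of radius $r$ around $v$ in $G'$.

While some $D_{3k}(v)$ is adjacent to at least $2d$ blocks, take shortest paths in $G'$ from $v$ to neighbors of $2d$ of them, and make their union a new block. It has at most $6dk+1$ vertices. After $q$ steps, contracting the blocks gives a minor with $|W|+q$ vertices and at least $2dq$ edges. Hence $2dq\leq d(|W|+q)$, and the process ends with at most $2|W|$ blocks. Let $W'$ be their union.

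Choose a maximal set $U\subseteq V(G')$ such that the balls $D_k(v)$ with $v\in U$ are pairwise disjoint and have pairwise different traces on the blocks. By Lemma~\ref{lem:count}(ii), $|U|=\Oh_h(|W|)$. Let $\mathcal{A}$ contain every block, the union of every two adjacent blocks, and, for each $v\in U$, the union of the fewer than $2d$ blocks adjacent to $D_{3k}(v)$. The size bounds follow.

A piece that is a single edge has its anchors in one block or in two adjacent blocks. Any other piece comes from a component $C$ of $T-W'$, where $T$ is the tree. Take $u\in V(C)$. Then $V(C)\subseteq D_k(u)$, so the anchors lie in blocks adjacent to $D_k(u)$. By the maximality of $U$, there is $v\in U$ such that $D_k(v)$ has the same trace as $D_k(u)$ or meets $D_k(u)$. In the latter case $D_k(u)\subseteq D_{3k}(v)$. In both cases, the anchors lie in blocks adjacent to $D_{3k}(v)$.
\end{proof}

\subsection{Building the sparsifier}

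We first allow a polynomial dependence on $|X|$.

\begin{lemma}\label{lem:few}
An $(X,k)$-sparsifier with $\Oh_h((|X|k)^{\Oh(\kappa)})$ vertices can be computed in polynomial time.
\end{lemma}
\begin{proof}
We may assume that $|X|\geq2$. If $n>2^{|X|}$, then the Dreyfus--Wagner algorithm finds optimal trees for all subsets of $X$ in polynomial time. In this case we replace $G$ by the union of those trees that have at most $k$ edges. This union is an $(X,k)$-sparsifier, and any $(X,k)$-sparsifier of it is one of $G$. So we may assume that $\log n\leq|X|+\log(k+1)$.

Apply Theorem~\ref{thm:cutting} with $L=k$ and $\rho=1/2$. It returns a set $Y$ of size $\Oh_h((|X|k)^{\Oh(\kappa)})$. Apply Lemma~\ref{lem:local} to $Y$, obtaining $Y'$ and $\mathcal{A}$. For every set of at most $h-2$ vertices contained in a member of $\mathcal{A}$, compute an optimal tree, and keep it if it has at most $k$ edges. Let $H$ be the union of $X$ and these trees. It has $\Oh_h(|Y|\cdot k^{h-1})$ vertices.

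Let $T$ be an optimal tree with at most $k$ edges for a set $S\subseteq X$ with $|S|\geq2$. By Lemma~\ref{lem:taut}, $T$ is taut. A component of $T-Y'$ is at distance at least $1$ from $Y$, so it is not crowded. Hence every $Y'$-piece has at most $h-2$ anchors. These anchors lie in a member of $\mathcal{A}$, and by Lemma~\ref{lem:replace} their optimal trees have at most $k$ edges. So $H$ contains an optimal tree for the anchors of every piece. By Lemma~\ref{lem:replace} again, it contains one for $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Apply Lemma~\ref{lem:local} to $X$, obtaining $X'$ and $\mathcal{A}$. For each $A\in\mathcal{A}$, compute an $(A,k)$-sparsifier by Lemma~\ref{lem:few}, and let $H$ be the union of $X$ and these sparsifiers. Since $|\mathcal{A}|=\Oh_h(|X|)$ and $|A|=\Oh_h(k)$, the size of $H$ is as claimed.

Let $T$ be an optimal tree with at most $k$ edges for a set $S\subseteq X$ with $|S|\geq2$. Each $X'$-piece of $T$ is an optimal tree with at most $k$ edges for a subset of some $A\in\mathcal{A}$. So $H$ contains an optimal tree for its anchors, and Lemma~\ref{lem:replace} completes the proof.
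\end{proof}

\section{Weighted variant}\label{sec:weights}

We use the following construction from~\cite{KNZ}. Break ties between shortest paths by a fixed infinitesimal perturbation of the lengths, so that any two chosen paths are disjoint or intersect in a path. For a set $U$ of at least two vertices, let $G_U$ be the union of the chosen paths between vertices of $U$. A vertex of $G_U$ outside $U$ has degree two unless it is an end of the intersection of two of these paths. So all but $\Oh(|U|^4)$ vertices of $G_U$ have degree two. If $U$ contains $S$ and the branching vertices of a minimum-length tree for $S$, then $\opt_{G_U}(S)=\opt_G(S)$. Such a tree has fewer than $|S|$ branching vertices.

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
We may assume that $|X|\geq2$. If $n>2^{|X|}$, compute a minimum-length tree for each subset of $X$, and let $U$ consist of $X$ and the branching vertices of these trees. Replace $G$ by $G_U$ and suppress the vertices of degree two outside $U$; they are restored at the end. So we may assume that $\log n=\Oh(|X|)$.

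For each distance $\Delta$ between two different vertices of $X$, apply Theorem~\ref{thm:cutting} with $L=|X|\Delta$ and $\rho=\eps\Delta/(8|X|)$. Here $K=8|X|^3/\eps$. Let $Y$ be the union of the resulting sets. For each set of at most $h-2$ vertices of $Y$, compute a minimum-length tree. Let $U$ now consist of $Y$ and the branching vertices of these trees, and return $H=G_U$. Properties (i) and (ii) are immediate.

For (iii), let $S\subseteq X$ have diameter $\Delta>0$, and let $T$ be a minimum-length tree for $S$. Take $L$ and $\rho$ for this $\Delta$. Then $T$ is taut and $\Delta\leq\len(T)\leq L$. Call a vertex \emph{near} if it is within distance $\rho$ of $Y$. At most $2|X|$ vertices of $T$ are branching or in $X$, and they split $T$ into fewer than $2|X|$ bare paths. Let $W$ contain those of these vertices that are near, and one near internal vertex from each of these paths that has one. Then $V(T)\cap X\subseteq W$ and $|W|\leq4|X|$.

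We claim that no component $C$ of $T-W$ is crowded. Otherwise, let $B$ be the smallest subtree that contains the branching vertices of $T$ in $C$. By~\eqref{eq:exits}, $B$ is crowded too. It consists of branching vertices and entire bare paths between them, and it avoids $W$. So it has no near vertex, contrary to Theorem~\ref{thm:cutting}. Hence every $W$-piece has at most $h-2$ anchors.

Map each $v\in W$ to a closest vertex $\pi(v)\in Y$. This fixes $S$. For a piece $P$ with anchors $A_P$ we have
\[ \opt_H(\pi(A_P))=\opt_G(\pi(A_P))\leq\len(P)+\rho|A_P|. \]
The incidences between pieces and vertices of $W$ form a tree, and each piece has at least two anchors. Therefore $\sum_P|A_P|\leq2|W|\leq8|X|$. The union of minimum-length trees of $H$ for the sets $\pi(A_P)$ is connected and contains $S$. Its length is at most $\len(T)+8|X|\rho\leq(1+\eps)\len(T)$.
\end{proof}

\section{Applications: \ST and \SF}\label{sec:applications}

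\subsection{Parameterization by the number of edges}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
For \ST, reject if $|S|>k+1$. Otherwise, replace $G$ by the graph $H$ of Theorem~\ref{thm:main} for $X=S$.

For \SF, discard repeated pairs and pairs of equal vertices, and let $X$ be the set of vertices in the remaining pairs. Reject if $|X|>2k$, and otherwise replace $G$ by $H$. Suppose that $G$ has a solution with at most $k$ edges. Each of its components can be replaced by an optimal Steiner tree in $H$ for the terminals that it contains. So $H$ has a solution too. The converse holds because $H$ is a subgraph of $G$.
\end{proof}

\subsection{Parameterization by the number of non-terminals}

Contracting an edge between two terminals does not change the answer. So we assume that $S$ is independent. After solving trivial instances, we also assume that $|S|\geq2$ and $p\geq1$.

Call $X\subseteq S$ a \emph{core} if every set of at most $p$ non-terminals that dominates $X$ also dominates $S$. The next lemma uses the standard reduction for domination in graphs without large bicliques; compare~\cite{PRS}.

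\begin{lemma}\label{lem:core}
A core $X$ with $2\leq|X|\leq h(2p)^h$ can be computed in polynomial time.
\end{lemma}
\begin{proof}
The set $S$ is a core. We show how to remove one vertex from a core $X$ with $|X|>h(2p)^h$.

Put $X_0=X$. Having chosen $v_1,\ldots,v_i$ and $X_i$, look for a further non-terminal $v_{i+1}$ with at least $|X_i|/(2p)$ neighbors in $X_i$, and let $X_{i+1}$ be the set of these neighbors. Then $|X_i|>h(2p)^{h-i}$, and each of $v_1,\ldots,v_i$ is adjacent to all of $X_i$. Since $G$ has no $K_{h,h}$ subgraph, the process stops at some $i<h$.

Take any $z\in X_i$. Suppose that a set $D$ of at most $p$ non-terminals dominates $X\setminus\{z\}$. Some vertex of $D$ has at least $(|X_i|-1)/p\geq|X_i|/(2p)$ neighbors in $X_i$. As the process stopped, this vertex is one of $v_1,\ldots,v_i$, so it is adjacent to $z$. Hence $X\setminus\{z\}$ is a core.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonterminals}]
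Compute a core $X$ by Lemma~\ref{lem:core}. Apply Theorem~\ref{thm:general} with $Z=S$ and $k=2p+|X|$, obtaining $H$. Return the graph $G[V(H)]$ with terminals $S\cap V(H)$ and the same $p$. Its size is $\Oh_h(p^{\Oh(h\kappa)})$.

Consider any tree that connects $X$ and has at most $p$ non-terminals. These non-terminals dominate $X$, because $S$ is independent and $|X|\geq2$. So they dominate $S$, and any missing terminal can be attached to the tree as a leaf. In particular, a solution to the new instance extends to a solution to the original one.

Conversely, suppose that the original instance has a solution. Then a $Z$-optimal tree for $X$ has at most $p$ non-terminals, and its leaves lie in $X$. Root it at a non-terminal. Every terminal that is not a leaf has a non-terminal child, so the tree has at most $2p+|X|=k$ vertices. Hence $H$ contains a $Z$-optimal tree for $X$. Attaching the remaining terminals of $V(H)$ gives a solution to the new instance.
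\end{proof}

\section{\ST: Subexponential-Time Algorithm}\label{sec:subexp}

We follow Tazari~\cite{Tazari}: delete one class of a Baker-type partition, after guessing the few vertices of the solution that it contains. The difficulty is that every class may contain far more than $p$ terminals. We overcome it by showing that the domination of all terminals can be certified with only $\Oh_h(p)$ of them.

We use three known results.
\begin{enumerate}[(A)]
\item For every $q\geq2$, the vertices of a $K_h$-minor-free graph can be partitioned in polynomial time into $q$ classes such that deleting any one class leaves treewidth $\Oh_h(q)$~\cite{DHK}.
\item \ST can be solved deterministically in $2^{\Oh(\tau)}n^{\Oh(1)}$ time on graphs of treewidth $\tau$~\cite{BCKN}.
\item Given disjoint vertex sets $A$ and $A'$ in a $K_h$-minor-free graph, a smallest subset of $A$ that dominates $A'$ can be approximated within a factor $2$ in deterministic polynomial time. Indeed, local search is an approximation scheme for this problem~\cite{HQ}.
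\end{enumerate}

As before, $S$ is independent and $|S|\geq2$. A family of sets is \emph{laminar} if any two members are disjoint or nested.

\begin{lemma}\label{lem:laminar}
One can compute in polynomial time a laminar family $\mathcal{M}$ of nonempty subsets of $S$, with $S\in\mathcal{M}$, that has the following property. If a set $D$ of non-terminals dominates $S$, then $S$ can be partitioned into $\Oh_h(|D|)$ members of $\mathcal{M}$, each of which is dominated by a single vertex of $D$.
\end{lemma}
\begin{proof}
We build a rooted tree of depth at most $h+1$. Each node $\alpha$ has a set $S_\alpha\subseteq S$, and $\mathcal{M}$ is the family of these sets. A node at depth $j\leq h$ also has a sequence $\omega_\alpha$ of $j$ different non-terminals, each adjacent to all of $S_\alpha$. The root has the set $S$ and the empty sequence.

Let $\alpha$ have depth $j<h$. If some terminal of $S_\alpha$ has no neighbor outside $\omega_\alpha$, then $\alpha$ is a leaf. Otherwise, use (C) to find a set of non-terminals outside $\omega_\alpha$ that dominates $S_\alpha$ and has at most twice the minimum size. Assign each terminal of $S_\alpha$ to one neighbor in this set. For each vertex $v$ that receives a terminal, create a child whose set consists of the terminals assigned to $v$ and whose sequence is $(\omega_\alpha,v)$.

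If $\alpha$ has depth $h$, then $|S_\alpha|<h$, since $G$ has no $K_{h,h}$ subgraph. We give $\alpha$ one child for each singleton of $S_\alpha$. Nodes at the same depth have disjoint sets and, up to depth $h$, different sequences.

Fix $D$. Call a node $\alpha$ \emph{open} if it has depth at most $h$ and $\omega_\alpha$ avoids $D$. The root is open, the parent of an open node is open, and no open node is a leaf. Consider the children of open nodes that are not open themselves. Their sets partition $S$, and each is dominated by a single vertex of $D$.

Let $o_j$ be the number of open nodes at depth $j$. We show that these nodes have $\Oh_h(|D|+o_j)$ children in total. As $o_0=1$, the lemma then follows by induction on $j$. The claim is clear for $j=h$, so let $j<h$.

An open node $\alpha$ has at most $2|D\cap N(S_\alpha)|$ children, where $N(S_\alpha)$ is the set of neighbors of $S_\alpha$. So we count the pairs $(\alpha,v)$ in which $\alpha$ is open at depth $j$ and $v\in D$ has a neighbor $z\in S_\alpha$. Let $Q$ be the union of $D$ and the sequences of these nodes. Then $|Q|\leq|D|+ho_j$. Apply Lemma~\ref{lem:count} to the singletons of $Q$ and of $S$.

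Suppose first that $z$ has at least $h-1$ neighbors in $Q$. There are at most $d|Q|$ such terminals, and so at most $d(d+1)|Q|$ edges between them and $Q$. The edge $zv$ determines the pair. Suppose next that $z$ has at most $h-2$ neighbors in $Q$. Then $(\omega_\alpha,v)$ is a sequence of $j+1$ different vertices from the trace of $z$. There are at most $h!\,(d+2^d)|Q|$ such sequences, and the sequence determines the pair. So there are $\Oh_h(|Q|)$ pairs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:subexp}]
After applying the kernel of Theorem~\ref{thm:nonterminals}, $n$ is polynomial in $p$, the set $S$ is independent, and $|S|\geq2$. We look for a \emph{solution}: a set $D$ of at most $p$ non-terminals such that $G[S\cup D]$ is connected. Compute the family $\mathcal{M}$ of Lemma~\ref{lem:laminar}, and the partition $V_1,\ldots,V_q$ of (A) for $q=\lceil\sqrt{p\log n}\,\rceil+1$.

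Let $c$ be a sufficiently large constant depending on $h$. For every class $V_i$ and every $U\subseteq V_i$ with $|U|\leq cp/q$, do the following. Let $G'=G-(V_i\setminus U)$ and $S'=S\cap V(G')$, and skip this choice if $S'$ is empty. For each $z\in S\setminus S'$, let $M_z$ be the smallest member of $\mathcal{M}$ that contains $z$ and meets $S'$. For each inclusion-wise maximal set $M$ among the $M_z$, add to $G'$ a new terminal $y_M$. Join it to those vertices of $G'$ that are adjacent in $G$ to all of $M$. Call the resulting instance $G''$, and accept if it has a solution.

The maximal sets $M$ are disjoint, so we can choose different terminals $r_M\in M\cap S'$. Every neighbor of $y_M$ is a neighbor of $r_M$. Adding $y_M$ to each bag that contains $r_M$ turns a tree decomposition of $G'$ into one of $G''$, and at most doubles the size of each bag. So $G''$ has treewidth $\Oh_h(q+p/q)$. By (B), the total time is
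\[ q\cdot n^{\Oh_h(p/q)}\cdot2^{\Oh_h(q+p/q)}\cdot n^{\Oh(1)}=2^{\Oh_h(\sqrt{p\log p})}. \]

Suppose that some $G''$ has a solution $D$. Replacing each $y_M$ by $r_M$ shows that $G[S'\cup D]$ is connected. Each $y_M$ has a neighbor in $D$, so $D$ dominates $S\setminus S'$. Hence $D$ is a solution in $G$.

Conversely, let $D$ be a solution in $G$. Take a spanning tree of $G[S\cup D]$ and delete its terminal leaves. As in the proof of Theorem~\ref{thm:nonterminals}, at most $p$ terminals remain. Let $R$ consist of these terminals and of one terminal from each part of the partition in Lemma~\ref{lem:laminar}. Then $G[D\cup R]$ is connected and $|D\cup R|\leq cp$. For some $i$, the set $U=V_i\cap(D\cup R)$ has size at most $cp/q$.

For this choice, $G'$ contains $D\cup R$. For each $z\in S\setminus S'$, the part that contains $z$ meets $S'$, so it contains $M_z$. Thus a single vertex of $D$ dominates $M_z$. It follows that $D$ dominates all terminals of $G''$, and so $D$ is a solution in $G''$.
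\end{proof}

\section{$1$-Planar Graphs: No Polynomial Kernel}\label{sec:lb}

We reduce from \textsc{Set Cover}. Unless $\collapse$, no polynomial-time algorithm compresses its instances to a size polynomial in the size of the universe~\cite{DLS}; see also~\cite[Chapter 15]{book}.

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Let $F_1,\ldots,F_m$ be different subsets of $\{1,\ldots,u\}$, and let $q\leq u$ be the allowed size of a cover. Since $m\leq2^u$, there is a rooted binary tree $B$ with $m$ leaves, fewer than $2m$ nodes and depth at most $u$.

Take copies $B_0,\ldots,B_u$ of $B$. Their roots are the terminals. For each $i$, take a path $R_i$ on vertices $r_{i,0},\ldots,r_{i,u}$. All edges so far are \emph{light}. For each $a\in F_i\cup\{0\}$, join $r_{i,a}$ to the $i$-th leaf of $B_a$ by a \emph{heavy} edge. The maximum degree is at most three.

Draw $B$ in the plane with straight edges and no crossings. Place the copies of each node very close to that node, and the vertices of $R_i$ very close to the $i$-th leaf, all in general position. Draw every edge straight. Two edges can cross only if they have endpoints placed at a common node of $B$. At most $2(u+1)$ vertices are placed at each node, so every edge is crossed at most $c=12(u+1)$ times.

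Put $\lambda=4u^2c+1$. Subdivide each light edge into $c$ edges and each heavy edge into $\lambda$ edges, placing the new vertices so that they separate the crossings. The resulting graph is $1$-planar and has maximum degree at most three. Put $k=(u+q+1)\lambda-1$, which is polynomial in $u$. It suffices to show that there is a cover of size at most $q$ if and only if the terminals can be connected with at most $k$ edges.

Given such a cover, take the heavy path from $R_i$ to $B_0$ for each chosen set $F_i$. For each element $a$, take the heavy path from $R_i$ to $B_a$ for one chosen set $F_i$ that contains $a$. These at most $u+q$ paths have at most $4u$ endpoints. Join each endpoint to the root of its tree $B_a$, or to the first vertex of its path $R_i$, using at most $uc$ edges. This connects the terminals with at most $(u+q)\lambda+4u^2c=k$ edges.

Conversely, a tree with at most $k$ edges contains at most $u+q$ entire heavy paths. So it visits at most $u+q+1$ of the subdivided graphs $B_a$ and $R_i$. If it connects the terminals, it visits all $u+1$ graphs $B_a$, and hence at most $q$ graphs $R_i$. Each $B_a$ is joined by a heavy path to one of the latter, so the corresponding sets form a cover.
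\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dichotomy}]
If $\mathcal{G}$ excludes a minor, then it excludes some $K_h$, and Theorem~\ref{thm:kernel} applies. The returned graph is a subgraph of the input, so it belongs to $\mathcal{G}$. Otherwise, every graph of maximum degree three is a minor, and therefore a topological minor, of a member of $\mathcal{G}$. Then $\mathcal{G}$ contains all such graphs, and Theorem~\ref{thm:lb} applies.
\end{proof}

\end{document}
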